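# Existence, regularity and rigidity of polytropic stars in Palatini $f(\mathcal R)$-theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Palatini $f(\mathcal R)$-theories admit static polytropic stars, and which of these stars have bounded curvature. The function $f$ need not be analytic. A fluid sphere exists exactly when a certain enthalpy, built from $f$ and the equation of state, is increasing. A second criterion decides whether the original metric is regular. It gives sharp thresholds in the polytropic exponent $\gamma$, and explicit non-analytic models which are regular for every $\gamma>1$.

We then prove a no-go theorem which needs no quadratic term in $f$ and holds for either choice of physical metric. If, for one $\gamma>4/3$, spheres exist for all polytropic constants and central pressures, then $f(\mathcal R)=\mathcal R$ for all $\mathcal R\ge0$. All the models in which these spheres are regular are classified.

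## 1 Introduction

In Palatini $f(\mathcal R)$-theories with a quadratic term, a static polytrope with $3/2<\gamma<2$ has divergent curvature at its surface [1, 2]. Mana, Fatibene and Ferraris [3] indicated two ways around this no-go theorem. One is to give up the analyticity of $f$. The other is to regard the conformal metric $\tilde g$, and not the original metric $g$, as physical.

Both suggestions rest on expansions near the surface. Here we treat the whole star, and find exactly when each of them works.

### 1.1 Field equations and the no-go theorem

We work in four dimensions, with $c=8\pi G=1$ and matter minimally coupled to $g$. The connection equation makes the independent connection the Levi-Civita connection of $\tilde g=\phi g$, where $\phi=f'(\mathcal R)$. The remaining equation is $f'\tilde R_{\mu\nu}-\frac12fg_{\mu\nu}=T_{\mu\nu}$. For a perfect fluid its trace is the master equation

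$$2f-\mathcal Rf'=\tau,\qquad \tau\equiv-T=\rho-3p. \tag{1}$$

As usual, we stay on a branch on which (1) can be solved for $\mathcal R$. We take the vacuum to have no cosmological constant. Except in Section 3.3, we assume the following.

**(F)** On an open interval $I\ni0$, $f$ is $C^1$, with $f(0)=0$, $f'(0)=1$ and $f'>0$. On $I\setminus\{0\}$ it is $C^2$, with $f'-\mathcal Rf''>0$.

Then $\mathcal R\mapsto\tau$ is an increasing homeomorphism of $I$ onto an interval $J$. We set

$$\Phi(\tau)=f'(\mathcal R(\tau)),\qquad \omega=\tfrac12\ln\Phi .$$

These functions are continuous on $J$ and $C^1$ away from $\tau=0$. Since $d(\mathcal R/\phi)=d\tau/\phi^2$, we have

$$\mathcal R=\Phi(\tau)\int_0^\tau\Phi(s)^{-2}ds . \tag{2}$$

The equation of state (EoS) is parametrized by the enthalpy $h=\int_0^p dp/(\rho+p)$.

**(E)** The functions $\rho(h)$ and $p(h)$ are continuous, vanish at $h=0$, and are positive and $C^1$ for $h>0$. Moreover $p/\rho\to0$ as $h\to0$.

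The polytrope $\rho=(p/K)^{1/\gamma}+p/(\gamma-1)$ satisfies (E) for $K>0$ and $\gamma>1$. (For $\gamma<1$ it has negative energy density at low pressure.) With $n=1/(\gamma-1)$, it reads

$$\theta=\frac{e^h-1}{n+1},\qquad p=K^{-n}\theta^{n+1},\qquad \tau=K^{-n}\theta^n\,[1-(3-n)\theta]. \tag{3}$$

The squared sound speed is $c_s^2=(1-e^{-h})/n$.

For $\gamma\le4/3$, $\tau$ increases with $h$. For $\gamma>4/3$, that is $n<3$, it rises to a maximum $\tau_m\propto K^{-n}$ at $h=h_m$. It then falls to $-\infty$, with a simple zero at $h=h_T$. The corresponding values of $\theta$ are

$$\theta_m=\frac{n}{(n+1)(3-n)},\qquad \theta_T=\frac1{3-n}, \tag{4}$$

where $c_s^2=1/3$ and $c_s^2=\gamma/4$, respectively.

Barausse, Sotiriou and Miller [1] traced the surface divergence to the radial derivative of $C=(\rho+p)\,df'/dp$. Their theorem assumes that $f''$ is finite and non-zero in vacuum, and they noted that special functions $f$ escape it.

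### 1.2 Later re-examinations

Olmo [4] showed that, for a Planck-scale quadratic term, the divergence sets in only at unphysically low densities. Olmo and Rubiera-Garcia [5] derived the junction conditions, and found no distributional layer at the surface for $\gamma<2$. This is compatible with a curvature that diverges as the surface is approached from inside.

The authors of [3] considered the powers $f=c\,\mathcal R^\alpha$, for which $f'$ may diverge in vacuum. They also argued that $\tilde g$ can be matched as in general relativity (GR). They left two problems open: to construct a non-analytic model without singularities, and to keep the density positive by matching the star to a Friedmann–Lemaître–Robertson–Walker (FLRW) universe.

Eddington-inspired Born–Infeld gravity has a similar surface singularity [6]. For that theory Sham, Leung and Lin [7] observed that a soft enough EoS can prevent equilibrium altogether, and they explained this through the apparent EoS of [8]. Their observation is the closest precedent we know for the necessity part of Theorem 1 below. It assumes the sign of the effective gravitational force, which we shall derive.

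### 1.3 Problems and contents

All our criteria involve the two functions

$$\Psi(h)=\omega(\tau(h)),\qquad H(h)=h-\Psi(h), \tag{5}$$

where we put $\Psi=0$ for $h\le0$. In the notation of [1], $\Psi'=C/2f'$. A condition imposed on $\Psi$ or $H$ over an interval includes the requirement that $\tau(h)\in J$ there.

In Section 2 we prove that a fluid sphere exists if and only if $H$ is strictly increasing. In Section 3 we characterize the stars for which $g$ has bounded curvature. We construct regular non-analytic models, and show that the powers with divergent $f'$ have no stellar surface. Section 4 contains the no-go theorem for general $f$ and the classification. Section 5 excludes the matching to an expanding universe, and we conclude in Section 6. The construction of the inner solution is given in the Appendix.

## 2 The conformal metric: existence of stars

The metric $\tilde g$ obeys the Einstein equations with an effective perfect fluid (see e.g. [3]):

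$$\tilde\rho=\frac{\rho}{\phi^2}+U,\qquad \tilde p=\frac{p}{\phi^2}-U,\qquad U=\frac{\mathcal R\phi-f}{2\phi^2}. \tag{6}$$

By (1) and (2),

$$w\equiv\tilde\rho+\tilde p=\frac{\rho+p}{\Phi^2},\qquad \tilde p=\frac w4-\frac14\int_0^\tau\Phi^{-2}ds . \tag{7}$$

Thus $w>0$ in matter, and $\tilde p/w\to0$ as $h\to0$. Neither $\tilde\rho$ nor $\tilde p$ has a definite sign in general.

We write

$$\tilde g=-e^{2\nu(l)}dt^2+dl^2+r(l)^2d\Omega^2 .$$

The Einstein equations are equivalent to

$$(r'e^{-\nu})'=-\tfrac12\,r\,w\,e^{-\nu}, \tag{8}$$

$$(r^2e^\nu\nu')'=\tfrac12\,r^2e^\nu\,(w+2\tilde p), \tag{9}$$

$$r'^2+2rr'\nu'=1+r^2\tilde p . \tag{10}$$

Hydrostatic equilibrium says that $e^h\sqrt{-g_{tt}}$ is constant in the fluid, that is,

$$H(h)+\nu=\text{const}. \tag{11}$$

**Definition.** A *sphere* with central enthalpy $h_c$ is a solution of (8)–(11) with the following properties.

- The functions $\nu$ and $r$ are $C^2$ on $[0,\infty)$, with $r(0)=\nu(0)=\nu'(0)=0$ and $r'(0)=1$. Moreover $r>0$ for $l>0$, and $r\to\infty$.
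- The enthalpy is continuous, with $h(0)=h_c$. For some $L\le\infty$ it is positive on $[0,L)$, tends to zero as $l\to L$, and vanishes beyond $L$.

A *star* is a sphere with $L<\infty$. Its exterior is then Schwarzschild.

We do not assume that the pressure is monotonic, and we require only continuity of $g$.

Eliminating $r''$ and $\nu''$ by (8) and (9) gives the identity

$$(r'^2+2rr'\nu')'=2rr'\tilde p-r^2w\nu' . \tag{12}$$

Together with (10), it yields the first of the following relations. The other two follow from (8) and (10), with $m\equiv\frac12r(1-r'^2)$:

$$\tilde p\,'=-w\nu',\qquad m'=\tfrac12r^2r'(w-\tilde p),\qquad 2r^2r'\nu'=2m+r^3\tilde p . \tag{13}$$

We first show that the effective gravity always points inwards. The argument adapts the exclusion of isotropic gravastars by Cattoën, Faber and Visser [9].

**Lemma 1.** *In every sphere, $r'>0$, $\tilde p\ge0$ and $\nu'>0$ for all $l>0$.*

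*Proof.* By (8), $r'e^{-\nu}$ is non-increasing. If $r'\le0$ at some point, $r$ would be bounded. Hence $r'>0$.

Suppose that $\tilde p<0$ somewhere. Since $\tilde p\to0$ as $l\to L$, it attains a negative minimum at some $l_0<L$. If $l_0=0$, then $m(l_0)=0$. If $l_0>0$, then (13) gives $\nu'(l_0)=0$ and $m(l_0)>0$. Let $(l_0,b)$ be the maximal interval on which $\tilde p<0$. On it $m$ is strictly increasing, and hence positive.

If $b<\infty$, then $\tilde p(b)=0$, and (13) gives $\nu'(b)>0$. So $\tilde p$ is decreasing just before $b$. This is impossible, because it is negative there.

If $b=\infty$, then $w>2|\tilde p|$ for large $l$. By (9), $r^2e^\nu\nu'$ is eventually strictly increasing, so $\nu'$ eventually has a fixed sign. If $\nu'>0$, then $\tilde p$ is negative and decreasing, and cannot tend to zero. If $\nu'<0$, then $r^3|\tilde p|>2m$, and so

$$m'\ge r^2r'|\tilde p|>2mr'/r .$$

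Then $m/r^2$ is positive and increasing. This contradicts $m<r/2$ and $r\to\infty$.

Therefore $\tilde p\ge0$. Integrating (9) from the centre gives $\nu'>0$. ∎

**Theorem 1.** *Assume (F) and (E). A sphere with central enthalpy $h_c$ exists if and only if $H$ is strictly increasing on $[0,h_c]$.*

*In every sphere, $h$ decreases strictly on $[0,L)$ and the curvature of $\tilde g$ is continuous. For a polytrope with $\gamma>4/3$ and $H(h)=O(h)$ as $h\to0^+$, every sphere is a star.*

*Proof.* Let a sphere be given. By (11) and Lemma 1, $H(h(l))=H(h_c)-\nu(l)$ decreases strictly on $[0,L)$. Hence $h(l)$ is injective. Being continuous and tending to zero, it decreases strictly onto $(0,h_c]$. It follows that $H$ is strictly increasing on $[0,h_c]$. The converse and the remaining statements are proved in the Appendix. ∎

The theorem confirms the regularity of $\tilde g$ asserted in [3], but it also shows that existence is not automatic. Take $f=\mathcal R+\frac\epsilon2\mathcal R^2$ with $\epsilon>0$, so that $\Phi=1+\epsilon\tau$. For $\gamma>2$, $H$ is negative at small $h>0$, and there is no sphere at all.

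## 3 Non-analytic models

### 3.1 Regularity of the original metric

Let $u=e^{-\omega}$, so that $g=u^2\tilde g$. The scalar curvature of $g$ is

$$R(g)=u^{-3}\,(\tilde Ru-6\,\tilde\Box u).$$

We call a sphere *regular* if $\tilde\Box u$, taken as a distribution, is a locally bounded function. This says that $R(g)$ is locally bounded and has no concentrated part.

Regularity is equivalent to

$$\omega(l)\in C^{1,1}_{\rm loc}[0,\infty),\qquad \omega'(0)=0, \tag{14}$$

where $C^{1,1}$ means that the first derivative is Lipschitz. Indeed, $(r^2e^\nu u')'=r^2e^\nu\tilde\Box u$. For a regular sphere, $r^2e^\nu u'$ is therefore locally Lipschitz, and equals $c+O(l^3)$ near the centre. Boundedness of $u$ forces $c=0$, so $u'/l$ and $u''$ are locally bounded. Conversely, (14) bounds the Hessian of $u$, and hence the whole Riemann tensor of $g$.

**Theorem 2.** *Consider a polytrope with $\gamma>1$. For $0<h_0\le\infty$, consider the condition*

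$$\Psi\in C^{1,1}_{\rm loc}(-\infty,h_0)\quad\text{and}\quad \Psi'<1\ \text{ on }(-\infty,h_0). \tag{15}$$

*(a) If a regular star with central enthalpy $h_c$ exists, then (15) holds with $h_0=h_c$.*

*(b) If (15) holds, then spheres exist for all $h_c<h_0$, and all of them are regular. For $\gamma>4/3$ they are stars.*

*In particular, for $\gamma>4/3$, regular stars exist for all $h_c<h_0$ if and only if (15) holds.*

*Proof.* When $H$ is strictly increasing, let $G=H^{-1}$ and $W(y)=G(y)-y$. Thus $W=0$ for $y\le0$. By (11), every sphere satisfies, both inside and outside the fluid,

$$\omega(l)=W(y(l)),\qquad y(l)=H(h_c)-\nu(l). \tag{16}$$

(b) By (15), $H$ is a $C^{1,1}$ diffeomorphism with $H'(0)=1$, and so $W$ is $C^{1,1}_{\rm loc}$. Theorem 1 gives existence and the statement on the radius. Equation (16) gives (14).

(a) By Theorem 1, $G$ is defined. By Lemma 1, $y$ is a $C^2$ coordinate for $l>0$, also across the surface. So (14) and (16) imply that $G$ is $C^{1,1}_{\rm loc}$ on $(-\infty,H(h_c))$. It remains to show that $G'>0$, since then $H$ is $C^{1,1}_{\rm loc}$ with $H'>0$.

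For $y\le0$ we have $G'=1$. If $h>0$ and $\tau(h)\ne0$, then $H$ is differentiable at $h$, and $G'H'=1$ gives $G'>0$.

The only other point is $y_T=H(h_T)$, which occurs for $n<3$. From $W(0)=W'(0)=0$ we get $\Psi(h)=O(h^2)$ at the surface. By (3), this means that $\omega(\tau)=O(\tau^{2/n})$ as $\tau\to0^+$. For $h$ slightly below $h_T$ we have $0<\tau(h)\le c\,(h_T-h)$. Since $2/n>2/3$,

$$|H(h)-y_T|\le c\,(h_T-h)^{2/3}.$$

If $G'(y_T)=0$, we would obtain

$$h_T-h\le c\,|H(h)-y_T|^2\le c\,(h_T-h)^{4/3},$$

which is false as $h\to h_T$. ∎

### 3.2 Sharp thresholds and regular models

The criterion can be read directly from the Lagrangian. Let $x_+=\max(x,0)$.

**Corollary 1.** *A regular polytropic star can exist only if*

$$x\mapsto f'(x_+^{\,n})\quad\text{is } C^{1,1}\text{ near }x=0. \tag{17}$$

*For $\gamma>4/3$, condition (17) is also sufficient for the existence of regular stars with all small enough $h_c$. A regular star with $h_c>h_T$ requires in addition that $f'$ be $C^{1,1}$ near $\mathcal R=0$.*

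*Proof.* If $\Psi$ is $C^{1,1}$ near $0$, then $\Psi'(0)=0$, and the inequality in (15) holds near $0$. So only the smoothness of $\Psi$ is at issue.

By (3), $\sigma=\tau^{1/n}$ extends to an analytic function of $h$ with non-zero derivative at $0$. Hence $\Psi$ is $C^{1,1}$ near $0$ exactly when $A(\sigma)=\Phi(\sigma_+^n)$ is.

Put $B(x)=f'(x_+^n)$. Let $x=\mathcal R^{1/n}$ for $\sigma\ge0$, and $x=\sigma$ for $\sigma<0$. Then $A(\sigma)=B(x)$, and equations (2) and (1) become

$$x=\sigma\Big[A(\sigma)\int_0^1A(\sigma t^{1/n})^{-2}dt\Big]^{1/n},\qquad \sigma=x\Big[2\int_0^1B(xt^{1/n})\,dt-B(x)\Big]^{1/n}.$$

If either $A$ or $B$ is $C^{1,1}$, one of these formulas shows that $\sigma\leftrightarrow x$ is a local $C^{1,1}$ diffeomorphism. The other function is then $C^{1,1}$ as well. Theorem 2 now gives the first two statements.

Finally, $\tau'(h_T)\ne0$. So if $h_c>h_T$, Theorem 2(a) makes $\Phi$ of class $C^{1,1}$ near $\tau=0$. By (2), the same holds for $f'$ near $\mathcal R=0$. ∎

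We apply this to two families, with $\lambda\neq0$.

- **Analytic models.** If $f=\mathcal R+\lambda\mathcal R^k+\dots$ with $k\ge2$, then (17) holds exactly when $\gamma\le(k+1)/2$. The threshold of [1] is the case $k=2$. A cubic leading term already gives a regular surface for all $\gamma\le2$. No nonlinear analytic $f$ does so for every $\gamma$.
- **Fractional powers.** If $f=\mathcal R+\lambda\mathcal R|\mathcal R|^s$ with $s>0$, then (17) holds exactly when $s\ge2(\gamma-1)$. For $s<2$, however, every star with $h_c>h_T$ is singular on the interior sphere where $T=0$. A fractional power can thus remove the surface singularity and create another at finite density.

Both difficulties disappear if $f-\mathcal R$ vanishes to infinite order at $\mathcal R=0$. Fix $0<\varepsilon<1$ and $\mathcal R_*>0$, and define

$$f_\pm(\mathcal R)=\begin{cases}\mathcal R\,\big(1-\varepsilon e^{-\mathcal R_*/|\mathcal R|}\big)&\text{for }\pm\mathcal R>0,\\ \mathcal R&\text{otherwise.}\end{cases} \tag{18}$$

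Let $\rho_T=[(3-n)K]^{-n}$, which is the rest-mass density at $h_T$.

**Corollary 2.** *In each of the following cases spheres exist, and all of them are regular. For $\gamma>4/3$ they are stars.*

1. *The model $f_-$, for every $\gamma>1$, every $K$ and every $h_c$.*
2. *The model $f_+$, for every $\gamma>1$, every $K$ and every $h_c$ with central sound speed $c_s^2\le1/3$. For $\gamma\le4/3$ this covers all $h_c$.*
3. *The model $f_+$, for $\gamma>4/3$ and every $h_c$, provided that $3\varepsilon\rho_T\le(1-\varepsilon)^2\mathcal R_*$.*

*Proof.* Put $z=\mathcal R_*/|\mathcal R|$. On the nonlinear side,

$$f'=1-\varepsilon(1+z)e^{-z},\qquad \mathcal Rf''=-\varepsilon z^2e^{-z}.$$

So $f'$ and $f'-\mathcal Rf''$ are at least $1-\varepsilon$, and (F) holds with $J=\mathbb R$. The function $\omega$ is smooth and vanishes to infinite order at $0$, so $\Psi$ is smooth. By Theorem 2 it suffices to check that $\Psi'=\omega'(\tau)\,\tau'(h)<1$.

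For $f_-$, $\omega'$ vanishes for $\tau\ge0$. Where $\tau<0$ we have $\omega'\ge0$ and $\tau'<0$. Hence $\Psi'\le0$.

For $f_+$ we have $\omega'\le0$, so $\Psi'\le0$ as long as $\tau'\ge0$. This proves case 2.

In case 3, $\Psi'=0$ for $h\ge h_T$. On $[h_m,h_T]$, equation (3) shows that $|\tau'|$ is increasing, with $|\tau'(h_T)|=4\rho_T/(n+1)$. Moreover,

$$|\omega'|=\frac{|f''|}{2f'(f'-\mathcal Rf'')}\le\frac{27e^{-3}\,\varepsilon}{2(1-\varepsilon)^2\mathcal R_*}.$$

Since $54e^{-3}<3$, the product $|\omega'\tau'|$ is less than $1$. ∎

This solves the first problem left open in [3].

### 3.3 Models with divergent $f'$

The mechanism proposed in [3] is different: a divergence of $f'$ is meant to compensate for that of $dC/dr$. Such models do not satisfy (F), and we treat them separately.

**Proposition 1.** *Consider a static, spherically symmetric fluid layer. Suppose that, towards its boundary, $h,\rho,p\to0$, $f$ stays bounded and $f'\to+\infty$. Then the areal radius of $g$ cannot tend to a finite non-zero limit.*

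*Proof.* Let $l$ increase towards the boundary, and suppose that the areal radius $r/\sqrt\phi$ has such a limit. Then $r\to\infty$, and (8) gives $r'>0$ as in Lemma 1. Hydrostatic equilibrium makes $e^{h+\nu}/\sqrt\phi$ constant, so $\nu\to\infty$.

By (1), $U=(f-\tau)/2\phi^2$. Hence $\tilde\rho$ and $\tilde p$ are $O(\phi^{-2})=O(r^{-4})$. By (13), $m$ is bounded and

$$\frac{d\nu}{dr}=\frac{m+\frac12r^3\tilde p}{r(r-2m)}=O(r^{-2}).$$

So $\nu$ is bounded, a contradiction. ∎

For $f=c\,\mathcal R^\alpha$ with $c>0$ and $0<\alpha<1$, we have $f=\tau/(2-\alpha)\to0$ and $f'\to\infty$ in vacuum. The window $0<\alpha<1/(2\gamma-2)$ of [3] lies in this range whenever $\gamma\ge3/2$. These models therefore have no stellar surface for the exponents they were meant to cure.

## 4 A no-go theorem for general $f$

In GR the constant $K$ only sets the scale, and every polytrope with $\gamma>4/3$ forms a star at every central pressure. We now ask which Palatini theories share this property.

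By (3), each value $0<\tau<\tau_m$ is taken twice in a sufficiently relativistic star, once in the envelope and once in the core. The conformal factor is the same at the two places. The monotonicity of $H$ then bounds it from opposite sides.

**Theorem 3.** *Assume (F), and fix $\gamma>4/3$.*

*(a) Suppose that a sphere with $h_c\ge h_T$ exists for some $K$, whether regular or not. Then, for $0<\tau\le\tau_m$,*

$$-\frac1n\,\frac{\tau}{\tau_m}<\frac12\ln\Phi(\tau)<\frac n{3-n}\Big(\frac\tau{\tau_m}\Big)^{1/n}. \tag{19}$$

*(b) If such spheres exist for a sequence $K\to0$, then $f(\mathcal R)=\mathcal R$ for all $\mathcal R\ge0$. If $f$ is also analytic, the theory is GR.*

*(c) Regular stars exist for all $K>0$ and all $h_c>0$ if and only if $J=\mathbb R$, $\Phi=1$ on $[0,\infty)$, and $\Phi$ is non-decreasing and locally $C^{1,1}$.*

*Proof.* (a) Let $h_-\le h_m\le h_+$ be the positive solutions of $\tau(h)=\tau$, and let $\theta_\pm$ be the corresponding values of $\theta$. By Theorem 1, $H(h_-)>H(0)=0$ and $H(h_+)<H(h_T)=h_T$. Hence

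$$-(h_T-h_+)<\omega(\tau)<h_- . \tag{20}$$

From (3) and (4),

$$\frac\tau{\tau_m}=\Big(\frac{\theta_\pm}{\theta_m}\Big)^n\frac{\theta_T-\theta_\pm}{\theta_T-\theta_m},\qquad \theta_T-\theta_m=\frac{\theta_m}n .$$

For the lower root, the second factor is at least $1$. Therefore

$$h_-\le(n+1)\theta_-\le(n+1)\theta_m\Big(\frac\tau{\tau_m}\Big)^{1/n}=\frac n{3-n}\Big(\frac\tau{\tau_m}\Big)^{1/n}.$$

For the upper root, the first factor is at least $1$. Therefore

$$h_T-h_+=\ln\frac{1+(n+1)\theta_T}{1+(n+1)\theta_+}\le\frac{\theta_T-\theta_+}{\theta_m}\le\frac{\tau}{n\tau_m}.$$

Inserting these estimates in (20) gives (19).

(b) As $K\to0$ we have $\tau_m\to\infty$. So $[0,\infty)\subset J$, and at fixed $\tau$ both bounds in (19) tend to zero. Thus $\Phi=1$ on $[0,\infty)$. Equation (2) gives $\mathcal R=\tau$ there, and so $f=\mathcal R$. The analytic case follows from the identity theorem.

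(c) Suppose that all these regular stars exist. By (b), $\Phi=1$ on $[0,\infty)$. The map $h\mapsto\tau$ is an analytic diffeomorphism of $(h_m,\infty)$ onto $(-\infty,\tau_m)$. So $J=\mathbb R$, and Theorem 2(a) shows that $\Phi$ is locally $C^{1,1}$, with $\omega'(\tau)\,\tau'(h)<1$.

Fix $\tau<0$ and let $K\to0$. The corresponding $h$ tends to $h_T$, and $\tau'(h)\to-\infty$. The inequality can persist only if $\omega'(\tau)\ge0$.

Conversely, under the stated conditions $\Psi$ is locally $C^{1,1}$. It vanishes for $h\le h_T$ and is non-increasing beyond $h_T$. Theorem 2(b) then applies with $h_0=\infty$. ∎

Parts (a) and (b) use only the existence of a solution, and put no condition on the curvature of $g$. They therefore hold whichever metric is regarded as physical. They also constrain $f'$ at every finite $\tau>0$, and not only in the low-density limit discussed in [4]. For example, for $\gamma=5/3$, a single sphere with $h_c\ge h_T$ forces

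$$-\tfrac43\,(\tau/\tau_m)<\ln f'<2\,(\tau/\tau_m)^{2/3}\qquad\text{for }0<\tau\le\tau_m .$$

Corollary 2 shows that the conclusion of (b) cannot be strengthened, and that neither of its two hypotheses can simply be dropped. The model $f_-$ admits all polytropes, so $f$ need not be linear for $\mathcal R<0$. The model $f_+$ is nonlinear for $\mathcal R>0$. With $\varepsilon$ small, it admits all central pressures for $K$ above any given positive bound. It also admits all $K$ when $h_c\le h_m$.

## 5 Swiss-cheese matching with FLRW

The second problem of [3] is to join a static interior of positive density to an FLRW universe along a comoving sphere $\Sigma$. Since $\tilde g$ obeys Einstein equations, the absence of a thin shell requires the Darmois conditions for $\tilde g$. A standard argument for the Einstein–Straus model (see [10]) then applies.

**Proposition 2.** *If $\rho+p>0$ on the static side of $\Sigma$, the FLRW scale factor $a$ is constant.*

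*Proof.* On the FLRW side $\phi$ depends only on time. So $\tilde g$ is also FLRW, with scale factor $\sqrt\phi\,a$.

Let $\mathbf n$ be the unit normal to $\Sigma$, and $\mathbf e$ its timelike unit tangent orthogonal to the symmetry spheres. By the Codazzi equation, the Einstein tensor component $\tilde G(\mathbf n,\mathbf e)$ is determined by the two fundamental forms. It therefore agrees on the two sides.

It vanishes on the FLRW side. On the static side it equals $w\,\tilde g(\tilde u,\mathbf n)\,\tilde g(\tilde u,\mathbf e)$, where $\tilde u$ is the fluid velocity. Here $w>0$, and the last factor is non-zero because both vectors are timelike. Thus $\tilde u$ is tangent to $\Sigma$, and $\Sigma$ lies at constant $l$.

The area of its spheres is then constant, and so is $\sqrt\phi\,a$. Consequently the scalar curvature $\mathcal R/\phi$ of $\tilde g$ is constant on the FLRW side. By (2), $\tau$ is constant there. Hence so are $\phi$ and $a$. ∎

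An expanding background thus cannot keep the boundary density of a static star away from zero.

## 6 Conclusion and perspectives

Both ways around the no-go theorem proposed in [3] work, within limits that are now exact. The conformal metric has continuous curvature whenever a sphere exists, and existence is equivalent to the monotonicity of $H$. The regularity of the original metric is decided by (15). Non-analytic models can achieve it for every $\gamma>1$, provided that $f'$ approaches its vacuum value fast enough. A divergent $f'$ does not help.

Theorem 3 shows what cannot be achieved. A theory which admits all polytropes with one exponent $\gamma>4/3$ coincides with GR on all matter with $T\le0$.

Our results concern static, spherical solutions with continuous density, on one branch of the master equation. The spheres used in Theorem 3 have strongly relativistic cores. Their central sound speed can be taken with $c_s^2=\gamma/4$, which is subluminal for $\gamma<4$, but we make no claim about their stability.

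We have also assumed a vanishing cosmological constant. Otherwise, normalize $f'$ to $1$ in vacuum. The proofs of the necessity part of Theorem 1, of Theorem 2(a) and of Theorem 3(a) then go through for every star with $\nu'>0$ on $(0,L]$. We have not proved Lemma 1 or existence in that case. These extensions, together with rotation and stability, remain to be studied.

## Appendix A: Inner solution

We complete the proof of Theorem 1. Existence for a monotonic EoS in GR is classical [11]. Our effective density need not be monotonic, positive or Lipschitz, so we give a direct argument. Assume that $H$ is strictly increasing on $[0,h_c]$, and put $y_c=H(h_c)$.

**Effective equation of state.** The function $\Phi^{-2}=e^{4(H-h)}$ is continuous and of bounded variation in $h$. Let $E=\rho+p$, so that $d\tau=dE-4E\,dh$. Differentiating (7) in the Stieltjes sense, for $h>0$, gives

$$d\tilde p=\tfrac14E\,d(\Phi^{-2})+E\,\Phi^{-2}dh=w\,(dH-dh)+w\,dh=w\,dH .$$

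As functions of $y=H(h)\in[0,y_c]$, the effective variables are therefore a continuous function $w(y)$, positive for $y>0$, and

$$\tilde p=P(y)=\int_0^yw(s)\,ds\ge0 .$$

We extend both by zero to $y<0$. We shall solve (8) and (9), with $w$ and $P$ evaluated at $y=y_c-\nu$.

**Solution near the centre.** The two equations are equivalent to

$$\nu(l)=\int_0^l\frac{ds}{r^2e^\nu}\int_0^s\tfrac12r^2e^\nu(w+2P)\,ds',\qquad r(l)=\int_0^le^\nu\Big[1-\int_0^s\tfrac12rwe^{-\nu}ds'\Big]ds .$$

Consider the pairs $(\nu,r/l)\in C[0,\delta]^2$ such that $\nu$ is non-negative and 1-Lipschitz, $\nu(0)=0$, and $\frac12\le r/l\le2$. They form a closed convex set, on which the right-hand sides define a continuous map.

The new $\nu$ satisfies $0\le\nu'\le c\,l$. The new $r/l$ equals $1+O(\delta)$ and is uniformly Lipschitz. For small $\delta$ the set is thus mapped into itself, with relatively compact image. Schauder's theorem gives a fixed point.

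At the centre $\nu'/l\to(w+2P)/6$. The differential equations then show that $\nu$ and $r$ are $C^2$ up to $l=0$. Since $dP/dl=-w\nu'$, identity (12) shows that the difference of the two sides of (10) is constant. It vanishes at $l=0$, so (10) holds.

**Continuation.** Equation (10) gives $r'(r'+2r\nu')\ge1$. Hence $r'$ never vanishes, and it stays positive. By (8) and (9), as long as $\nu<y_c$,

$$0<r'\le e^{y_c},\qquad 0<\nu'\le\tfrac12\,l\,\max(w+2P).$$

By Peano's theorem the solution therefore continues, either until $\nu=y_c$ at a finite $L$, or for all $l$.

In the first case, $M=m(L)=r^2r'\nu'|_L>0$ and $r'(L)>0$. The solution continues as the Schwarzschild exterior of mass $M$.

In the second case, $y$ decreases to a limit $y_\infty\ge0$. If $y_\infty>0$, then $w$ is bounded below, and (8) makes $r'$ negative at large $l$. So $y_\infty=0$. The function $N=r^2e^\nu\nu'$ is positive and increasing, whence

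$$y(l)=\int_l^\infty\frac{Ne^{-\nu}}{r^2}\,ds\ge e^{-y_c}N(l)\int_l^\infty\frac{ds}{r^2}. \tag{A.1}$$

The last integral is finite, so $r\to\infty$.

In both cases, $h=H^{-1}(y_+)$ defines a sphere. By the necessity part of Theorem 1, every sphere solves the same system, so the following two arguments apply to all spheres.

**Curvature.** The orthonormal components of the Riemann tensor of $\tilde g$ are, up to sign,

$$\nu''+\nu'^2,\qquad \frac{\nu'r'}r,\qquad \frac{r''}r=\frac{\nu'r'}r-\frac w2,\qquad \frac{2m}{r^3}.$$

They are continuous for $l>0$. By (9) and (13) they also have finite limits at the centre.

**Finite radius.** We use the argument of Ramming and Rein [12]. For a polytrope with $n<3$ and $H(h)=O(h)$, we have $w\ge c\,y^q$ on $[0,y_c]$, where $q=\max(n,1)<3$. Here $c$ denotes varying positive constants.

Suppose that $L=\infty$. Since $r'\le e^{y_c}$ and $y$ is decreasing, (A.1) and (9) give

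$$y\ge c\,\frac Nr,\qquad N\ge\tfrac12\int_0^lr^2w\,ds\ge c\,r^3y^q .$$

The first inequality implies $y\ge c/r$ for $l\ge1$. Combining the two then gives

$$1\ge c\,r^2y^{q-1}\ge c\,r^{3-q},$$

which is impossible as $r\to\infty$. Hence $L<\infty$. ∎
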